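\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\av}{\textit{\textbf{a}}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\cj}{\mathsf{cj}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\sta}{\mathsf{start}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\edge}[1]{\ \xrightarrow{\ #1\ }\ }

\begin{document}

\title{Undecidability of Commutator Theory\\ in the Variety of Groups}
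\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\begin{abstract}
\noindent We prove that no algorithm decides whether a given inclusion between joins of iterated commutators of normal subgroups holds in all groups. We deduce that implication between outer commutator laws is undecidable, and that finitely many such laws can define a variety with a finitely generated free group whose word problem is unsolvable.
\end{abstract}

\section{Introduction}

A \emph{commutator monomial} is an expression built from variables, repetitions allowed, by means of a binary bracket. If normal subgroups of a group are substituted for the variables and the bracket is read as the commutator, then the monomial denotes a normal subgroup. A \emph{commutator inclusion} is a formula
\[
t\leq t_1\vee\dots\vee t_r
\]
in which $t,t_1,\dots,t_r$ are monomials. It \emph{holds} in a group if it is true for every choice of normal subgroups. The best known example is the Three Subgroups Lemma,
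\[
[[X,Y],Z]\leq [[Y,Z],X]\vee[[Z,X],Y].
\]
The commutator of normal subgroups distributes over joins, so every identity in these two operations is equivalent to finitely many commutator inclusions.

These inclusions are the rules of calculation which a general commutator theory seeks to carry over from groups. Higgins \cite{Higgins} extended the commutator to $\Omega$-groups. Everaert \cite{Everaert} defined a commutator $[M,N]_{\Bc}$ relative to any subvariety $\Bc$, which is Higgins's when $\Bc$ consists of the abelian algebras, and he examined which of the familiar rules remain true; see also \cite{EVdL}. The Three Subgroups Lemma and higher-order versions of it have been established in all algebraically coherent semi-abelian categories \cite{CGV,SV}. One would therefore like to know what the rules are for groups themselves. For ideals of Lie rings this is a matter of linear algebra (Section \ref{finite}). For groups we will obtain the following answer (Theorem \ref{main}).

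\begin{quote}
\emph{There is no algorithm which decides whether a commutator inclusion holds in all groups. Nor is there one for soluble groups of derived length at most $5$.}
\end{quote}

\noindent No intersections occur in these inclusions, and nothing is assumed about the normal subgroups.

The theorem has consequences for the simplest subvarieties of the variety of groups. An \emph{outer commutator word} is an iterated commutator of distinct letters, such as $[[x_1,x_2],[x_3,x_4]]$. We will prove that one cannot decide whether an outer commutator law follows from finitely many others (Theorem \ref{laws}). We will also prove that there are a variety $\Bc$ defined by finitely many outer commutator laws and a free group $F$ of finite rank such that membership in the relative commutator $[F,F]_{\Bc}$ is undecidable (Theorem \ref{word}).

Let us indicate the method. In Section \ref{basic} we show that commutator inclusions can express systems of linear difference equations for functions on a power of a group. In Section \ref{machines} we construct a reversible register machine with an undecidable reachability problem, and in Section \ref{proof} we simulate it by difference equations. The difficulty is that a machine has to test elements for equality, while the entries of a commutator monomial vary independently. It is overcome in characteristic $2$, where a symmetric bilinear form is the polarization of a quadratic form precisely when it vanishes on the diagonal. The existence of the quadratic form can be expressed by difference equations, and the vanishing on the diagonal is the test we need.

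The closest earlier result is Kleiman's theorem \cite{Kl79} that there is a finitely based soluble variety whose non-cyclic free groups have unsolvable word problem. His laws contain repeated letters. Theorems \ref{laws} and \ref{word} show that undecidability occurs already for outer commutator laws, and their proofs do not use his theorem. Kharlampovich \cite{Kh81,Kh90} simulated machines in finitely presented soluble groups, where the program is carried by defining relations among generators; no such relations are available here. For a survey we refer to \cite{KS}. The use of the diagonal of a symmetric form in characteristic $2$ is familiar from constructions of varieties without a finite basis, see \cite{VL,Kl84}. Difference equations similar to ours have been studied over abelian groups by Austin \cite{Austin}. Identities between commutators of \emph{elements}, which are a different subject, are discussed in \cite{MN}. Our source of undecidability is a theorem of Mihailova \cite{Mih}.

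\section{Definitions and Basic Properties}\label{basic}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer brackets are left-normed, and groups act on the right. An abelian normal subgroup $M$ of $G$ will be written additively, as a $\Z G$-module. For normal subgroups $X_1,\dots,X_r$ of $G$, the subgroup $[M,X_1,\dots,X_r]$ is then generated by the elements $m(x_1-1)\cdots(x_r-1)$ with $m\in M$ and $x_i\in X_i$.

Fix a finite ordered set $I$ of \emph{places}, finitely many variables called \emph{sorts}, and \emph{unknowns} $\Lambda_1,\dots,\Lambda_n$. An \emph{interpretation} consists of a group $K$, a normal subgroup of $K$ for each sort, and functions $\Lambda_1,\dots,\Lambda_n$ from $K^I$ to an abelian group. We extend these functions linearly to $\Z[K^I]$ and put $\Lambda_J=\sum_{j\in J}\Lambda_j$. For $x\in K$ and $S\subseteq I$, the element $x_S\in K^I$ has entry $x$ at the places in $S$ and entry $1$ elsewhere.

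\begin{definition}\label{equation}
A \emph{difference equation} $e$ is given by subsets $J\subseteq\{1,\dots,n\}$ and $S,T\subseteq I$, together with monomials $N_p$ ($p\in T$) and $Z_1,\dots,Z_s$ in the sorts. It \emph{holds} in an interpretation if
\begin{equation}\label{left}
\Lambda_J\Bigl(\gamma\ \prod_{p\in T}\bigl((x_p)_{\{p\}}-1\bigr)\ \prod_{l=1}^{s}\bigl((z_l)_S-1\bigr)\Bigr)=0
\end{equation}
for all $\gamma\in K^I$, $x_p\in N_p$ and $z_l\in Z_l$. Either product may be empty.
\end{definition}

We will represent each such equation by a monomial. Take new variables $M$, $B_p$ ($p\in I$) and $U_j,V_j$ ($1\le j\le n$). For $J\subseteq\{1,\dots,n\}$ we form two lists $\sigma_J$ and $\sigma'_J$ by going through $j=1,\dots,n$. If $j\notin J$, both lists receive the two entries $U_j,V_j$. If $j\in J$, then $\sigma_J$ receives the two entries $V_j,U_j$, and $\sigma_J'$ receives the single entry $[U_j,V_j]$. For an equation $e$, put $B^e_p=[B_p,N_p]$ if $p\in T$ and $B_p^e=B_p$ otherwise, and define
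\[
t_e=\bigl[M,\ (B^e_p)_{p\in S},\ Z_1,\dots,Z_s,\ (B^e_p)_{p\notin S},\ \sigma_J\bigr].
\]
The \emph{background monomials} are the following:
\begin{enumerate}
\item[(B1)] $[M,M]$, $[M,B_p,B_p]$ and $[M,[B_p,B_q]]$, for $p,q\in I$;
\item[(B2)] $[M,X,(B_p)_{p\in I},\sigma_J]$, for every sort $X$ and every $J$;
\item[(B3)] $[M,(B_p)_{p\in I},\sigma'_J]$, for every $J$ with $|J|\neq1$.
\end{enumerate}

Suppose that normal subgroups of a group $G$ have been assigned to all the variables, with $M$ abelian. A \emph{frame} $\xi$ is a choice of elements $m\in M$, $b_p\in B_p$, $u_j\in U_j$ and $v_j\in V_j$. Given a frame, let $\pi_J\in\Z G$ be the product over $j=1,\dots,n$ of the factors $(u_j-1)(v_j-1)$ for $j\notin J$ and $(v_j-1)(u_j-1)$ for $j\in J$. For $\gamma\in G^I$ put
\[
\beta_S(\gamma)=\prod_{p\in S}(b_p^{\gamma_p}-1),\qquad \Lambda_j^{\xi}(\gamma)=m\,\beta_I(\gamma)\,\pi_{\{j\}}\in M.
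\]
Thus every frame yields an interpretation with $K=G$.

\begin{proposition}\label{complete}
Suppose that all background monomials are trivial in $G$. Then $t_e$ is trivial in $G$ if and only if $e$ holds for the functions $\Lambda^\xi_j$, for every frame $\xi$.
\end{proposition}
\begin{proof}
By (B1), the elements of the groups $B_p$ commute as operators on $M$, and $b\mapsto b-1$ is a homomorphism from $B_p$ to the additive group of endomorphisms of $M$. In particular, $[b,x]-1$ acts as $(b^x-1)-(b-1)$.

Let $\kappa_J$ be defined like $\pi_J$, except that the factor for $j\in J$ is
\[
(v_j-1)(u_j-1)-(u_j-1)(v_j-1)=u_jv_j([v_j,u_j]-1).
\]
Then $\pi_J=\sum_{J'\subseteq J}\kappa_{J'}$. By (B3) we have $m\beta_I(\gamma)\kappa_{J'}=0$ unless $|J'|=1$, so that
\[
m\,\beta_I(\gamma)\,\pi_J=\Lambda^\xi_J(\gamma).
\]
If $z$ belongs to the join of the sorts, then by (B2)
\[
m\,\beta_S(\gamma)\,z\,\beta_{I\setminus S}(\gamma)\,\pi_J=m\,z\,\beta_I(\gamma z_S)\,\pi_J=\Lambda_J^\xi(\gamma z_S).
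\]
Expanding the products in \eqref{left}, we find that its left hand side equals
\[
m\prod_{p\in S}(c_p-1)\ \prod_{l=1}^s(z_l-1)\ \prod_{p\notin S}(c_p-1)\ \pi_J,
\]
where $c_p=[b_p^{\gamma_p},x_p]$ for $p\in T$ and $c_p=b_p^{\gamma_p}$ otherwise. The possible $c_p$ generate $B_p^e$, and the expression is additive in each $c_p$. Hence these elements generate $t_e$ as $\xi$, $\gamma$, $x_p$ and $z_l$ vary.
\end{proof}

Next we show that the background monomials place no restriction on functions with values in $\F_2$.

\begin{proposition}\label{sound}
Consider an interpretation in which $K$ is soluble of derived length at most $d$ and the $\Lambda_j$ take values in $\F_2$. There are a group $G\geq K$ of derived length at most $d+2$, an assignment of normal subgroups of $G$ to the variables with $M$ abelian, a frame $\xi$ and a homomorphism $\varphi:M\to\F_2$ such that:
\begin{enumerate}
\item the value of each sort in $G$ contains its value in $K$, and $\varphi\circ\Lambda_j^\xi=\Lambda_j$ on $K^I$;
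\item $\varphi$ vanishes on all background monomials;
\item $\varphi$ vanishes on $t_e$ if and only if $e$ holds in the given interpretation.
\end{enumerate}
\end{proposition}
\begin{proof}
For $p\in I$ let $W_p$ be a copy of the regular module $\F_2K$, and make $\F_2\oplus W_p$ into an algebra by $W_p^2=0$. For $1\le j\le n$ let $\Sigma_j$ be the $\F_2$-algebra with basis $1,x_j,y_j,x_jy_j,y_jx_j$ in which $x_j^2$, $y_j^2$ and all products of three generators are zero. Put
\[
M=\bigotimes_{p\in I}(\F_2\oplus W_p)\ \otimes\ \bigotimes_{j=1}^n\Sigma_j .
\]
This algebra is graded, with $W_p$, $x_j$ and $y_j$ in degree $1$, and $K$ acts on it by graded automorphisms.

Consider the groups of units $\bar B_p=1+W_p$, $\bar B=\prod_p\bar B_p$ and $D_j=\langle 1+x_j,1+y_j\rangle$. The group $D_j$ is dihedral of order $8$, and its derived subgroup is generated by $1+x_jy_j+y_jx_j$. Let $\bar U_j$ and $\bar V_j$ be the normal closures of $1+x_j$ and $1+y_j$ in $D_j$. We let units act on $M$ by right multiplication and form
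\[
G=M\rtimes\bigl((\bar B\rtimes K)\times D_1\times\dots\times D_n\bigr).
\]
Its derived length is at most $d+2$ (we may assume $d\ge1$, the only case we use). We assign $M\bar B_p$, $M\bar U_j$ and $M\bar V_j$ to $B_p$, $U_j$ and $V_j$. To a sort with value $X$ in $K$ we assign $M\bar BX$. The frame $\xi$ consists of $m=1$, $u_j=1+x_j$, $v_j=1+y_j$ and $b_p=1+1_p$, where $1_p\in W_p$ is the basis element given by $1\in K$.

Identify $\bigotimes_pW_p$ with $\F_2[K^I]$, and regard the elements $\pi_J$ and $\kappa_J$ of this frame as elements of $\bigotimes_j\Sigma_j$. The $\gamma\otimes\kappa_J$ form a basis of the component of highest degree of $M$. Let $\varphi$ be zero on the other components, and put
\[
\varphi(\gamma\otimes\kappa_{\{j\}})=\Lambda_j(\gamma),\qquad \varphi(\gamma\otimes\kappa_J)=0\quad\text{if }|J|\neq1.
\]
Then $\varphi(\gamma\otimes\pi_J)=\Lambda_J(\gamma)$. Since $\Lambda_j^\xi(\gamma)=\gamma\otimes\pi_{\{j\}}$, this proves 1.

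A subgroup $[M,X_1,\dots,X_r]$ depends only on the images of the $X_i$ in $G/M$. If a monomial $N$ in the sorts has value $N(K)$ in $K$, its image in $G/M$ lies between $N(K)$ and $\bar BN(K)$. Hence the image of $[B_p,N]$ is $1+W$, where $W$ is spanned by the $w(x-1)$ with $w\in W_p$ and $x\in N(K)$.

In $t_e$, (B2) and (B3), the entries containing the $B_p$, $U_j$ and $V_j$ together raise the degree by the highest degree of $M$. So in computing these subgroups it suffices to start from $1\in M$, and the $\bar B$-components of the remaining entries contribute nothing. It follows that $t_e$ is spanned by the elements
\[
\gamma\prod_{p\in T}\bigl((x_p)_{\{p\}}-1\bigr)\prod_{l}\bigl((z_l)_S-1\bigr)\ \otimes\ \pi_J
\]
with $\gamma\in K^I$, $x_p\in N_p(K)$ and $z_l\in Z_l(K)$. This proves 3. In the same way, (B3) is $\F_2[K^I]\otimes\kappa_J$, and (B2) is zero because $K$ fixes $1\in M$. The monomials (B1) are clearly zero, and 2 follows.
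\end{proof}

Here and below, Proposition \ref{sound} is to be read with $d\geq 1$; it will be applied with $d=3$.

\section{Register Machines}\label{machines}

Mihailova \cite{Mih} proved that the direct product of two free groups of rank $2$ has a finitely generated subgroup with undecidable membership problem. Since $\SL_2(\Z)$ contains a free group of rank $2$, there is a finitely generated subgroup $\Gamma\leq\SL_4(\Z)$ such that no algorithm decides whether a given $g\in\SL_4(\Z)$ lies in $\Gamma$. We fix such a $\Gamma$.

Let $\SL_4(\Z)$ act by left multiplication on the lattice of integral $4\times4$ matrices, and choose a basis $e_1,\dots,e_{16}$ of this lattice in which $e_1$ is the identity matrix. Then $\SL_4(\Z)\le\SL_{16}(\Z)$, and
\begin{equation}\label{orbit}
g\in\Gamma\quad\Longleftrightarrow\quad ge_1\in\Gamma e_1 .
\end{equation}

Our set of \emph{registers} is $R=\{*,b,z,0,1,\dots,16\}$.

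\begin{definition}
A \emph{machine} is a finite undirected graph without loops. Each edge is labelled by a register, and each vertex, or \emph{state}, carries a set of symbols $\tr\,Y$ or $\cj\,Y$ with $Y\subseteq R$.

Let $P$ and $H$ be normal subgroups of a group. A \emph{configuration} over $(P,H)$ is a pair $(q,\rho)$, where $q$ is a state and $\rho\in P^R$ is the \emph{content} of the registers. The following \emph{steps} are allowed:
\begin{enumerate}
\item if $q$ carries $\tr\,Y$, choose $r\in P$ and replace $\rho_i$ by $\rho_ir$ for all $i\in Y$;
\item if $q$ carries $\cj\,Y$, choose $h\in H$ and replace $\rho_i$ by $\rho_i^h$ for all $i\in Y$;
\item if an edge labelled $i$ joins $q$ to $q'$, and $\rho_i=1$, pass to $(q',\rho)$.
\end{enumerate}
Two configurations are \emph{connected} if a sequence of steps, called a \emph{run}, leads from one to the other. Every step can be undone, so this is an equivalence relation.
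\end{definition}

We will assemble a machine from paths, which we call \emph{gates}. Each use of a gate is a new copy of it. Arrows only indicate which direction is regarded as forward, and states carry no symbols other than those displayed.

For $j\in\{0,\dots,16\}$ and $i\in\{b,*\}$, the gate $\Sub(j,i)$ is
\[
\bullet\edge{z}\tr\{i,j,z\}\edge{i}\tr\{i,z\}\edge{z}\bullet .
\]
Suppose that a run enters it from the left with content $\rho$, so that $\rho_z=1$. In the first inner state the registers $i,j,z$ are multiplied by some $r$. The run can go back only if $r=1$, and it can go on only if $r=\rho_i^{-1}$. In the second inner state the registers $i,z$ are multiplied by some $r'$. The run can go back only if $r'=1$, and it can go on only if $r'=\rho_i$. The same analysis applies from the right. Consequently, a forward passage replaces $\rho_j$ by $\rho_j\rho_i^{-1}$ and changes nothing else, a backward passage does the inverse, and a run which leaves where it entered leaves with its original content.

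The gate $\Eq(j)$ consists of $\Sub(j,b)$, an edge labelled $j$, and $\Sub(j,b)$ reversed. It can be passed precisely when $\rho_z=1$ and $\rho_j=\rho_b$. Similarly, $\Sub(1,b)$, $\Sub(1,*)$, an edge labelled $1$, $\Sub(1,*)$ reversed and $\Sub(1,b)$ reversed form a gate which tests whether $\rho_1=\rho_*\rho_b$. Following it by $\Eq(0),\Eq(2),\dots,\Eq(16)$, we obtain a gate $\Chk$ which can be passed precisely when
\[
\rho_z=1,\qquad\rho_1=\rho_*\rho_b,\qquad\rho_0=\rho_2=\dots=\rho_{16}=\rho_b .
\]
A run leaves $\Eq(j)$ or $\Chk$, at either end, with the content with which it entered.

For $r\in P$, $y\in H$ and $v\in\Z^{16}$, let $\rho(r,y,v)$ be the content
\[
\rho_*=r^yr^{-1},\qquad\rho_b=\rho_0=r,\qquad\rho_z=1,\qquad\rho_i=r^{y^{v_i}}\quad(1\leq i\leq16).
\]
For distinct $i,j\in\{1,\dots,16\}$, the gate $\El(j,i)$ is
\[
\bullet\edge{\Eq(0)}\cj\{i,j,0\}\edge{\Eq(i)}\cj\{i,0\}\edge{\Eq(0)}\bullet .
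\]
By conjugating first with $y^{-v_i}$ and then with $y^{v_i}$, one can pass through it from $\rho(r,y,v)$ to $\rho(r,y,v-v_ie_j)$. Any $k\in\SL_{16}(\Z)$ can be written effectively as a product of elementary matrices. Concatenating gates $\El(j,i)$ and their reverses, we therefore get a gate $\Mul(k)$ through which one can pass from $\rho(r,y,v)$ to $\rho(r,y,kv)$.

For $g\in\SL_4(\Z)$, the machine $\Mc_g$ is the path
\[
\sta\edge{\Eq(1)}\cj\{1\}\edge{\Chk}\hub\edge{\Mul(g^{-1})}\bullet\edge{\Chk}\acc ,
\]
together with a gate $\Mul(k)$ from $\hub$ to $\hub$ for each $k$ in a fixed finite generating set of $\Gamma$. The state $\acc$ carries $\tr\{i\}$ for every $i\neq *$. We call a configuration \emph{reachable} if it is connected to some configuration at $\sta$.

\begin{lemma}\label{runs}
Let $(P,H)$ be arbitrary, $r\in P$ and $y\in H$. Then $(\hub,\rho(r,y,v))$ is reachable for every $v\in\Gamma e_1$. If $g\in\Gamma$, then every configuration at $\acc$ with $\rho_*=r^yr^{-1}$ is reachable.
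\end{lemma}
\begin{proof}
Start with $\rho(r,y,0)$, conjugate register $1$ by $y$, and arrive at $\hub$ with $\rho(r,y,e_1)$. The gates from $\hub$ to itself, used in both directions, lead to all $v\in\Gamma e_1$. If $g\in\Gamma$, take $v=ge_1$ and go on to $\acc$, where the registers other than $*$ can be changed at will.
\end{proof}

For the converse we use the lamplighter group $L=\langle\tau\rangle\ltimes P_0$, where $P_0$ is the additive group of $\F_2[\tau^{\pm1}]$ and $\tau$ acts by multiplication.

\begin{lemma}\label{noruns}
Over $(P_0,L)$, the machine $\Mc_g$ has the following properties:
\begin{enumerate}
\item connected configurations at $\acc$ have the same $\rho_*$;
\item if $g\notin\Gamma$, then $\rho_*$ is trivial in every reachable configuration at $\acc$;
\item if $g=1$, if $r$ is non-trivial and if $(\hub,\rho(r,\tau,v))$ is reachable, then $v\in\Gamma e_1$.
\end{enumerate}
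\end{lemma}
\begin{proof}
Along a run, $\rho_*$ has the same value whenever the run is outside the inner states of the gates $\Sub$. This proves 1. The same is true of $\rho_b$ as long as no step is made within the state $\acc$.

Let $r\in P_0$ and $y\in\langle\tau\rangle$ be non-trivial. The group $L$ acts on $P_0$ through $\langle\tau\rangle$, which acts freely on the conjugates of $r$. Hence, for a run which enters $\El(j,i)$ with content $\rho(r,y,v)$, each of the tests determines the total conjugation made in the adjacent inner state. So the run leaves $\El(j,i)$ either where it entered, with unchanged content, or at the other end, with the content prescribed above. The same then holds for the gates $\Mul(k)$. Moreover, $\rho(r,y,v)$ passes $\Chk$ only if $v=e_1$.

To prove 2, take a run from $\sta$ to $\acc$ which visits neither state in between, and suppose that $\rho_*$ is non-trivial. Put $r=\rho_b$. When the run first passes $\Chk$, we have $\rho_1=r^y$ for some $y\in\langle\tau\rangle$, and so $\rho_*=r^yr^{-1}$. Thus $r$ and $y$ are non-trivial. Whenever the run passes the first gate $\Chk$, its content is $\rho(r,y,e_1)$. Hence its content at $\hub$ is always $\rho(r,y,v)$ with $v\in\Gamma e_1$. To pass the second gate $\Chk$ it needs $g^{-1}v=e_1$, and then $g\in\Gamma$ by \eqref{orbit}.

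To prove 3, follow a run from $(\hub,\rho(r,\tau,v))$ to $\sta$ until it first passes one of the two gates $\Chk$. Its content at that moment is $\rho(r,\tau,v')$ with $v'\in\Gamma v$, and $v'=e_1$.
\end{proof}

\section{The Main Theorem}\label{proof}

We now translate $\Mc_g$ into difference equations. There are three sorts $A$, $P$ and $H$. For each register $i$ we take two places $i$ and $i'$, and for $Y\subseteq R$ we write $Y'=\{i'\mid i\in Y\}$. The set of all places is
\[
I=I_0\cup\{o,\infty\},\qquad I_0=R\cup R'.
\]
For $\av\in A^{I_0}$ put
\[
D(\av)=\prod_{p\in I_0}\bigl((a_p)_{\{p\}}-1\bigr).
\]
The factors commute with each other. If $\av^{x,S}$ denotes the result of conjugating the entries of $\av$ at the places in $S$ by $x$, then
\begin{equation}\label{move}
D(\av)\,x_S=x_S\,D(\av^{x,S}).
\end{equation}

The unknowns are $\Lambda_q$ for each state $q$, $\Theta_\eta$ for each edge $\eta$, and two more, $\Phi$ and $\Psi$. We write $\Lambda[E]=0$ to mean that $\Lambda(\gamma E)=0$ for all $\gamma\in K^I$. In the following equations $\av\in A^{I_0}$, $a\in A$, $r\in P$ and $h\in H$ are arbitrary.
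\begin{enumerate}
\item[(E1)] For each of these unknowns $\Lambda$, we take two auxiliary unknowns $\Lambda',\Lambda''$ and require $\Lambda+\Lambda'=\Lambda+\Lambda''=\Lambda'+\Lambda''=0$. This implies $2\Lambda=0$.
\item[(E2)] $\Lambda_{\sta}[D(\av)]=0$.
\item[(E3)] If $q$ carries $\tr\,Y$, then $\Lambda_q[D(\av)(r_{Y'}-1)]=0$. If $q$ carries $\cj\,Y$, then $\Lambda_q[D(\av)(h_{Y\cup Y'}-1)]=0$.
\item[(E4)] If an edge $\eta$ labelled $i$ joins $q$ to $q'$, then $(\Lambda_q+\Lambda_{q'}+\Theta_\eta)[D(\av)]=0$, and $\Theta_\eta[a_S-1]=0$ for each two-element subset $S$ of $\{o,i,i'\}$.
\item[(E5)] $(\Lambda_{\acc}+\Phi+\Psi)[D(\av)]=0$, and
\[
\Psi[D(\av)(r_{\{*',\infty\}}-1)]=0,\qquad\Phi[D(\av)(r_{\{*'\}}-1)]=0,
\]
\[
\Phi[a_{\{o,p\}}-1]=0\quad(p\in I_0).
\]
\end{enumerate}
We ask whether these equations imply
\begin{equation}\tag{E0}
\Phi\Bigl[(c_{\{\infty\}}-1)\prod_{i\in R}\bigl((a_i)_{\{*,*'\}}-1\bigr)\Bigr]=0\qquad(c\in[P,H],\ a_i\in A).
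\end{equation}
All of them are difference equations in the sense of Definition \ref{equation}.

Let us say that $\av$ \emph{represents} the content $\rho\in P^R$ if $a_{i'}=a_i^{\rho_i}$ for every register $i$.

\begin{lemma}\label{simulate}
Suppose that (E1)--(E4) hold in an interpretation. If $(q,\rho)$ is reachable over $(P,H)$, then $\Lambda_q[D(\av)]=0$ for every $\av$ which represents $\rho$.
\end{lemma}
\begin{proof}
The assertion is true at $\sta$ by (E2), and we show that each step preserves it. The maps $\av\mapsto\av^{r,Y'}$ and $\av\mapsto\av^{h,Y\cup Y'}$ take the representatives of $\rho$ bijectively onto those of the content obtained by a step of the first and second kind, respectively. For these steps the claim therefore follows from (E3) and \eqref{move}.

Consider an edge $\eta$ labelled $i$, with $\rho_i=1$, so that $a_i=a_{i'}=a$. By (E4), for every $\gamma$,
\[
\Theta_\eta(\gamma a_{\{i,i'\}})=\Theta_\eta(\gamma),\qquad
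\Theta_\eta(\gamma a_{\{i\}})=\Theta_\eta(\gamma a_{\{o\}}^{-1})=\Theta_\eta(\gamma a_{\{i'\}}).
\]
Since $2\Theta_\eta=0$, it follows that $\Theta_\eta[(a_{\{i\}}-1)(a_{\{i'\}}-1)]=0$, and hence $\Theta_\eta[D(\av)]=0$. Thus $(\Lambda_q+\Lambda_{q'})[D(\av)]=0$.
\end{proof}

\begin{proposition}\label{yes}
If $g\in\Gamma$, then (E1)--(E5) imply (E0) in every interpretation.
\end{proposition}
\begin{proof}
Given $a_i\in A$ for $i\in R$, put $a_{i'}=a_i$. Let $c=r^yr^{-1}$ with $r\in P$ and $y\in H$, and let $\av'=\av^{c,\{*'\}}$. By Lemma \ref{runs}, both $\av$ and $\av'$ represent the contents of reachable configurations at $\acc$. By Lemma \ref{simulate} and (E5), $\Phi$ and $\Psi$ agree on all $\gamma D(\av)$ and on all $\gamma D(\av')$. Using (E5) and \eqref{move}, we get
\begin{align*}
\Phi(\gamma D(\av))&=\Psi(\gamma D(\av))=\Psi(\gamma c_{\{*',\infty\}}D(\av'))=\Phi(\gamma c_{\{*',\infty\}}D(\av'))\\
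&=\Phi(\gamma c_{\{\infty\}}D(\av)c_{\{*'\}})=\Phi(\gamma c_{\{\infty\}}D(\av)).
\end{align*}
The elements $r^yr^{-1}$ generate $[P,H]$. Hence $\Phi[(c_{\{\infty\}}-1)D(\av)]=0$ for every $c\in[P,H]$.

Let $C\leq A^{I_0\cup\{o\}}$ be generated by the $a_{\{o,p\}}$. For $p\neq q$ we have $[a_{\{o,p\}},\tilde a_{\{o,q\}}]=[a,\tilde a]_{\{o\}}$. So $C$ contains $[A,A]$ at the place $o$, and then at every place of $I_0$. Thus $C$ is normal with abelian quotient, and the class $\bar a$ of $a_{\{p\}}$ in this quotient does not depend on $p\in I_0$. By (E5), each function $x\mapsto\Phi(\gamma x)$ on $A^{I_0\cup\{o\}}$ factors through the quotient. In its group algebra over $\F_2$, the image of $D(\av)$ is
\[
\prod_{i\in R}(\bar a_i-1)^2=\prod_{i\in R}(\bar a_i^{\,2}-1),
\]
which is also the image of $\prod_i((a_i)_{\{*,*'\}}-1)$. Since $2\Phi=0$, this proves (E0).
\end{proof}

We now construct solutions. The lamplighter group $L$ acts on the set $P_0$ by $x\cdot(\tau^kr)=x\tau^k+r$. Let $A$ be the permutation module over $\Z$, with basis $\langle x\rangle$ for $x\in P_0$, and let $\varepsilon:A\to\Z$ be the sum of the coefficients. We interpret the sorts in the group
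\begin{equation}\label{model}
K=L\ltimes A\qquad\text{by}\qquad A,\quad P=P_0A,\quad H=K .
\end{equation}
The derived length of $K$ is at most $3$. We write the entries of $\gamma\in K^I$ as $\gamma_p=h_p\alpha_p$ with $h_p\in L$ and $\alpha_p\in A$. Right multiplication of $\gamma_p$ by $a\in A$ adds $a$ to $\alpha_p$.

\begin{lemma}\label{solution}
Let $f$ be an $\F_2$-valued function on the configurations of $\Mc_g$ over $(P_0,L)$ which takes equal values on connected configurations and vanishes at $\sta$. Let $f_q:A^{I_0}\to\F_2$ be the map, additive in each argument, such that
\[
f_q\bigl((\langle x_p\rangle)_{p\in I_0}\bigr)=f\bigl(q,(x_i+x_{i'})_{i\in R}\bigr).
\]
Then (E1)--(E4) have an $\F_2$-valued solution over \eqref{model} with $\Lambda_q(\gamma D(\av))=f_q(\av)$ for all $\gamma$ and $\av$.
\end{lemma}
\begin{proof}
Put $\Lambda_q(\gamma)=f_q((\alpha_p)_{p\in I_0})$. Then $\Lambda_q(\gamma D(\av))=f_q(\av)$, so (E2) holds. Equation (E1) is satisfied by taking $\Lambda'=\Lambda''=\Lambda$.

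Write $\rho_i=x_i+x_{i'}$. Conjugating the entries of a tuple of basis elements at the places $Y'$ by an element of $P$ adds one and the same $r\in P_0$ to all $\rho_i$ with $i\in Y$. Conjugating those at $Y\cup Y'$ by an element of $K$ multiplies these $\rho_i$ by one and the same power of $\tau$. These are steps of the machine, so (E3) follows from \eqref{move}.

Let an edge $\eta$ labelled $i$ join $q$ to $q'$. Regard $f_q+f_{q'}$ as a bilinear form $\omega$ in the arguments at $i$ and $i'$, depending additively on each of the other arguments. It is symmetric, and $\omega(\langle x\rangle,\langle x\rangle)=0$, because $(q,\rho)$ and $(q',\rho)$ are connected when $\rho_i$ is trivial. Choose a total order on $P_0$ and put
\[
Q\Bigl(\sum_xn_x\langle x\rangle\Bigr)=\sum_{x<x'}n_xn_{x'}\,\omega(\langle x\rangle,\langle x'\rangle).
\]
This is a quadratic form on $A/2A$ whose polarization is $\omega$. Define $\Theta_\eta(\gamma)=Q(\alpha_o+\alpha_i+\alpha_{i'})$, where the other arguments of $\omega$ are the $\alpha_p$ with $p\in I_0\setminus\{i,i'\}$. Adding $a$ to two of $\alpha_o,\alpha_i,\alpha_{i'}$ does not change this value, and $\Theta_\eta(\gamma D(\av))=(f_q+f_{q'})(\av)$. Hence (E4) holds.
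\end{proof}

\begin{proposition}\label{no}
If $g\notin\Gamma$, then (E1)--(E5) have an $\F_2$-valued solution over \eqref{model} for which (E0) fails.
\end{proposition}
\begin{proof}
Let $\ell:P_0\to\F_2$ be the constant coefficient. Define $f$ to be $\ell(\rho_*)$ on the configurations connected to $(\acc,\rho)$, and $0$ on those which are connected to no configuration at $\acc$. By Lemma \ref{noruns}, $f$ is well defined and vanishes at $\sta$. Take the solution of (E1)--(E4) provided by Lemma \ref{solution}.

Extend $\ell$ to $K$ by $\ell(\tau^kr\alpha)=\ell(r)$. Then $\ell(xr)=\ell(x)+\ell(r)$ for $x\in K$ and $r\in P$. Working modulo $2$, put
\[
\Psi(\gamma)=\Lambda_{\acc}(\gamma)+\ell(\gamma_\infty)\prod_{p\in I_0}\varepsilon(\alpha_p),\qquad
\Phi(\gamma)=\ell(\gamma_\infty)\binom{\nu(\gamma)}{2|R|},
\]
where $\nu(\gamma)=\sum_{p\in I_0}\varepsilon(\alpha_p)-\varepsilon(\alpha_o)$. Clearly $\Phi[a_{\{o,p\}}-1]=0$. Taking $|I_0|=2|R|$ successive differences of the binomial coefficient, we obtain
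\[
\Phi(\gamma D(\av))=\ell(\gamma_\infty)\prod_{p}\varepsilon(a_p),\qquad
\Psi(\gamma D(\av))=f_{\acc}(\av)+\ell(\gamma_\infty)\prod_p\varepsilon(a_p).
\]
Furthermore, $\varepsilon$ is invariant under conjugation, and evaluation on basis elements shows that, for $r\in P$,
\[
f_{\acc}(\av^{r,\{*'\}})=f_{\acc}(\av)+\ell(r)\prod_p\varepsilon(a_p).
\]
Together with \eqref{move}, these formulas give the other three equations of (E5).

In (E0), take $\gamma=1$, all $a_i$ equal to $\langle0\rangle$, and $c=\tau+1\in[P_0,L]$, so that $\ell(c)=1$. Let $\mathsf S$ be the shift by $1$ on functions on $\Z$. The left hand side of (E0) is the value at $\nu=0$ of
\[
(\mathsf S^2-1)^{|R|}\binom{\nu}{2|R|}\equiv(\mathsf S-1)^{2|R|}\binom{\nu}{2|R|}=1\pmod 2.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
From $g\in\SL_4(\Z)$ one can compute a commutator inclusion $\mathcal I_g$ which holds in all groups if $g\in\Gamma$, and which fails in a soluble group of derived length at most $5$ if $g\notin\Gamma$.

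Consequently, if a class of groups contains all soluble groups of derived length at most $5$, then it is undecidable whether a commutator inclusion holds throughout that class.
\end{theorem}
\begin{proof}
The left hand side of $\mathcal I_g$ is the monomial associated with (E0). The right hand side is the join of the background monomials and of the monomials associated with the equations (E1)--(E5).

Suppose that $g\in\Gamma$, and assign normal subgroups of any group to the variables. Surjective homomorphisms preserve commutators and joins, so we may factor out the right hand side. By Proposition \ref{complete}, the functions of every frame then satisfy (E1)--(E5). By Proposition \ref{yes} they satisfy (E0), and by Proposition \ref{complete} again the left hand side is trivial.

Suppose that $g\notin\Gamma$, and apply Proposition \ref{sound}, with $d=3$, to the solution of Proposition \ref{no}. The homomorphism $\varphi$ vanishes on the right hand side of $\mathcal I_g$ and not on the left hand side.
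\end{proof}

Note that the same undecidability holds for Higgins's commutator of precrossed modules and of crossed modules. Viewed as $\Omega$-groups, as in \cite{Everaert}, these are groups with two endomorphisms, so Higgins's commutator of two ideals is their ordinary commutator. Every group occurs, with both endomorphisms equal to the identity.

\section{Particular Cases}

\subsection{Outer commutator varieties}

For a word $w$ we write $w(G)$ for the verbal subgroup. If $u$ and $v$ have no letter in common, then $[u,v](G)=[u(G),v(G)]$. The verbal subgroups of outer commutator words are therefore the values of monomials in the single variable $G$. We will show that they can imitate arbitrary normal subgroups.

\begin{lemma}\label{wreath}
Let $i\geq1$ and $c\geq2$, and let $w$ be the outer commutator word such that $w(X)=\bigl(\gamma_c(X^{(6i)})\bigr)^{(5)}$ for all groups $X$. There is a finite $2$-group $Q$ with $Q^{(6i+6)}=\{1\}$ such that $w(\Z\wr Q)$ contains an element $Q\to\Z$ of the base group whose value at $1$ is $1$.
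\end{lemma}
\begin{proof}
Let $X_1=\Z$ and $X_{k+1}=\Z\wr X_k=X_k\ltimes\Z X_k$. Each $X=X_k$ has a finite series with torsion-free abelian factors. It is therefore right orderable, and its group algebra over any field has no zero divisors. It is also residually a finite $2$-group (cf.\ \cite{Gruenberg}): this follows by induction, because $\Z\wr X$ is residually of the form $(\Z/2^a)\wr Q$ with $Q$ a finite $2$-quotient of $X$.

For $a,b\in X$ and $f\in\Z X$ we have $[af,b]=[a,b]\cdot f(b-[a,b])$ in $\Z\wr X$, and $b\neq[a,b]$ if $b\neq1$. Let $u$ be an outer commutator word, and let $x$ be a tuple in $X$ on which all proper subcommutators of $u$, including the letters, are non-trivial. Multiply the leftmost entry of $x$ by the element $1\in\Z X$ of the base group. By the formula above, $u(x)$ is multiplied by an element $\partial\in\Z X$ which is a product, possibly empty, of differences of two distinct elements of $X$. Thus $\partial\in u(\Z\wr X)$, and $\partial$ is non-zero modulo every prime.

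If $u$ is not a law of $X$, we can choose $x$ with $h=u(x)\neq1$. Then $\partial(h-1)^{k-1}$ is a non-zero element of $\gamma_k(u(\Z\wr X))$, for every $k\ge2$. Starting from a single letter and $X_1$, we deduce that $\bigl(\gamma_c(X^{(6i)})\bigr)^{(4)}\neq\{1\}$ for $X=X_{6i+6}$. So for this $X$ there is a tuple on which both halves of $w$ are non-trivial, and $w(\Z\wr X)$ contains some $\partial\in\Z X$ whose coefficients have greatest common divisor $1$.

Let $Q$ be a finite $2$-quotient of $X$ into which the support of $\partial$ injects. Then $Q^{(6i+6)}=\{1\}$, and a suitable integral combination of translates of the image of $\partial$ has the value $1$ at $1$.
\end{proof}

\begin{proposition}\label{transfer}
Given $s$, one can compute outer commutator words $w_1,\dots,w_s$ with the following property. For any normal subgroups $N_1,\dots,N_s$ of a soluble group $G$ of derived length at most $5$, there are a soluble group $\hat G$, a subgroup $G^\sharp\leq\hat G$ containing every $w_i(\hat G)$, and a homomorphism $\theta:G^\sharp\to G$ such that $\theta(w_i(\hat G))=N_i$ for all $i$.
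\end{proposition}
\begin{proof}
For $i=s,s-1,\dots,1$ in turn, choose $c_i\geq2$ greater than the nilpotency classes of $Q_{i+1},\dots,Q_s$, and let $w_i$ and $Q_i$ be given by Lemma \ref{wreath} for $i$ and $c_i$. This is effective, since one can search simultaneously for $Q_i$ and for a product of values of $w_i$ in $\Z\wr Q_i$ with the required property. We have $w_i(Q_i)\leq Q_i^{(6i+6)}=\{1\}$ and
\begin{equation}\label{indep}
\gamma_{c_i}(Q_j^{(6i)})=\{1\}\qquad(j\neq i).
\end{equation}
Indeed, for $j<i$ the derived length of $Q_j$ is at most $6i$, and for $j>i$ its class is less than $c_i$.

Put $Q=Q_1\times\dots\times Q_s$. In $G\wr Q=Q\ltimes G^Q$, let $N_i^*$ be the group of functions $Q\to N_i$ which factor through the projection onto $Q_i$. Let $\hat G$ be generated by $Q$ and $N_1^*,\dots,N_s^*$, let $G^\sharp=\hat G\cap G^Q$, and let $\theta$ be evaluation at $1$.

Modulo the normal subgroup $N_i^Q$ of $G\wr Q$, the group $\hat G$ is generated by $Q$ and the $N_j^*$ with $j\neq i$. These generate a subgroup of $Q_i\times(G\wr\prod_{j\neq i}Q_j)$. Both factors satisfy the law $w_i$, the second by \eqref{indep} and because $G^{(5)}=\{1\}$. Hence $w_i(\hat G)\leq N_i^Q$.

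Conversely, let $x\in N_i$. The group $Q_i$ and the functions in $N_i^*$ with values in $\langle x\rangle$ generate a quotient of $\Z\wr Q_i$. By Lemma \ref{wreath}, $w_i(\hat G)$ contains a function whose value at $1$ is $x$.
\end{proof}

For a monomial $t$ in $s$ variables, let $\hat t$ be the outer commutator word obtained by replacing each occurrence of the $i$-th variable by a copy of $w_i$ in new letters. Then $\hat t(X)=t(w_1(X),\dots,w_s(X))$ in every group $X$. In the situation of Proposition \ref{transfer} it follows that
\begin{equation}\label{theta}
\theta(\hat t(\hat G))=t(N_1,\dots,N_s).
\end{equation}

\begin{theorem}\label{laws}
There is no algorithm which decides, for outer commutator words $u,u_1,\dots,u_r$, whether every group satisfying the laws $u_1,\dots,u_r$ satisfies the law $u$.
\end{theorem}
\begin{proof}
Write $\mathcal I_g$ as $t\leq t_1\vee\dots\vee t_r$. If $g\in\Gamma$, then $\hat t$ follows from $\hat t_1,\dots,\hat t_r$, because $\mathcal I_g$ applies to verbal subgroups. If $g\notin\Gamma$, apply Proposition \ref{transfer} to the counterexample in Theorem \ref{main}. By \eqref{theta}, $\hat t(\hat G)$ is not contained in the join of the $\hat t_j(\hat G)$. The quotient of $\hat G$ by this join satisfies every $\hat t_j$ and does not satisfy $\hat t$.
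\end{proof}

\subsection{Relatively free groups}

For a variety of groups $\Bc$, Everaert's commutator $[F,F]_{\Bc}$ is the verbal subgroup of $F$ determined by the laws of $\Bc$ \cite{Everaert}. In Theorem \ref{laws} the variety depends on the input. We now show that it can be kept fixed, provided that arbitrary words are tested.

\begin{theorem}\label{word}
There are a variety of groups $\Bc$, defined by finitely many outer commutator laws, and a free group $F$ of finite rank, such that $F/[F,F]_{\Bc}$ has unsolvable word problem.
\end{theorem}
\begin{proof}
Consider the machine $\Mc_1$ and only the equations (E1)--(E4). Let $t_1,\dots,t_k$ be the associated monomials together with the background monomials, and let $\Bc$ be defined by the laws $\hat t_1,\dots,\hat t_k$.

Apply Lemma \ref{solution} to the function $f$ which is $0$ on reachable configurations and $1$ on the others. Proposition \ref{sound} turns this solution into a group $G$, a frame $\xi$ and a homomorphism $\varphi$ vanishing on $t_1,\dots,t_k$. Proposition \ref{transfer} then gives $\hat G$ and $\theta$.

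Consider the elements of the frame $\xi$, the basis element $a=\langle0\rangle\in A$, a non-trivial $r\in P_0$, and $y=\tau$. Each of these finitely many elements $x$ belongs to the normal subgroup $N_i$ of $G$ assigned to a corresponding variable; for $a$, $r$ and $y$ the variables are $A$, $P$ and $H$. Since $N_i=\theta(w_i(\hat G))$, there are a free group $F$ of finite rank, a homomorphism $\psi:F\to\hat G$ and elements $\tilde x\in w_i(F)$ with $\theta\psi(\tilde x)=x$. We fix them once and for all.

Given $g\in\SL_4(\Z)$, let $\tilde\av$ be the representative of $\rho(\tilde r,\tilde y,ge_1)$ whose entries at the places in $R$ all equal $\tilde a$. Expand the formula for $\Lambda^{\tilde\xi}_{\hub}(D(\tilde\av))$ as a product, in some fixed order, of conjugates of $\tilde m^{\pm1}$. This gives an element $\zeta_g\in F$ which is computable from $g$.

In $\bar F=F/[F,F]_{\Bc}$, the monomials $t_1,\dots,t_k$ are trivial on the normal subgroups $w_i(\bar F)$. If $g\in\Gamma$, then Proposition \ref{complete} and Lemmas \ref{runs} and \ref{simulate} show that $\zeta_g\in[F,F]_{\Bc}$. If $g\notin\Gamma$, then by \eqref{orbit} and Lemma \ref{noruns}
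\[
\varphi\theta\psi(\zeta_g)=f(\hub,\rho(r,\tau,ge_1))=1 .
\]
On the other hand, by \eqref{theta}, $\theta\psi$ maps $[F,F]_{\Bc}$ into $t_1\vee\dots\vee t_k$, on which $\varphi$ vanishes. Hence $\zeta_g\notin[F,F]_{\Bc}$.
\end{proof}

Note that $F/[F,F]_{\Bc}$ is not residually finite. Otherwise one could solve its word problem by listing the consequences of the laws and, at the same time, the finite groups which satisfy them.

\subsection{Finite groups and Lie rings}\label{finite}

It is common to test a conjectured commutator formula on finite groups or on Lie rings. Neither test is conclusive.

\begin{proposition}
Some commutator inclusion holds in every finite group but fails in a soluble group of derived length at most $5$. Moreover, the inclusions which hold in all groups are not the same as those which hold for ideals of all Lie rings.
\end{proposition}
\begin{proof}
The elements of $\Gamma$ can be listed, and so can the $g$ for which $\mathcal I_g$ fails in some finite group. The two lists are disjoint by Theorem \ref{main}. Since membership in $\Gamma$ is undecidable, some $g$ is on neither list, and $\mathcal I_g$ is then as required.

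For the second assertion it suffices to decide $t\leq t_1\vee\dots\vee t_r$ for Lie rings. Take the free Lie ring with one generator for each occurrence of a variable in $t$, and assign to each variable the ideal generated by its occurrences. The inclusion holds in all Lie rings if and only if the bracket of the generators prescribed by $t$ lies in $t_1+\dots+t_r$. This ideal is graded, and its component in the relevant degree is a finitely generated abelian group for which generators can be computed.
\end{proof}

Our proof does not settle whether the inclusions which hold in all finite groups form a decidable set, nor whether the bound $5$ in Theorem \ref{main} can be lowered.

\end{document}
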